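\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\vX}{\mathfrak X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
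\newcommand{\Cur}{\mathrm{Cur}}
\newcommand{\Preq}{\mathrm{Preq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Prequantization of multisymplectic manifolds]{Prequantization of multisymplectic manifolds:\\ currents and Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kostant--Souriau prequantization to integral multisymplectic forms of every degree. The prequantization bundle is an ordinary circle bundle with connection over a mapping space, and involves no open cover of the manifold. We prove that its local covariant vector fields form exactly the $L_\infty$-algebra of the twisted higher Courant algebroid, and that the quantomorphisms among them form the $L_\infty$-algebra of observables. The inclusion between the two is the embedding of Miti and Zambon. We then construct a separable prequantum Hilbert space, on which both $L_\infty$-algebras are represented faithfully in all degrees, the higher brackets being realized by iterated commutators of operators.
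\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Each of our results extends one feature of classical prequantization, so we begin with that case.

\medskip
{\bf The symplectic case.}
Let $(M,\omega)$ be symplectic, and let $(P,\theta)$ be a principal circle bundle with a connection of curvature $\omega$. The theory of Kostant \cite{Ko} and Souriau rests on three facts.
\begin{itemize}
\item[a)] The invariant vector fields on $P$ are the sections of $TM\oplus\RR$, with bracket twisted by $\omega$.
\item[b)] Those that preserve $\theta$ form a copy of the Poisson algebra $C^\infty(M)$.
\item[c)] The invariant vector fields act faithfully and irreducibly on a Hilbert space of equivariant functions on $P$. The constant $1$ acts as $i\cdot\id$, and complete vector fields generate unitary groups.
\end{itemize}

For a closed non-degenerate $(n+1)$-form, the Lie algebras in a) and b) have $L_\infty$-analogues. They are the algebra $L_\infty(E^n,\omega)$ of the higher Courant algebroid $E^n=TM\oplus\wedge^{n-1}T^*M$ \cite{Za}, and Rogers' algebra of observables $L_\infty(M,\omega)$ \cite{Ro1}. Miti and Zambon \cite{MZ} found an embedding $\psi_\omega$ of the second into the first. They viewed it as evidence for a global higher prequantization, valid for all $n$, and observed that no existing notion seemed to have all the good properties of the classical one. The aim of this paper is to give a construction that has properties a), b) and c).

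\medskip
{\bf Main results.}
Assume that $\omega$ has periods in $2\pi\ZZ$. Fix a closed connected oriented manifold $\Sigma$ of dimension $n-1$. Transgression gives a circle bundle with connection $(P,\theta)$ over each component of $C^\infty(\Sigma,M)$. By a \emph{current} we mean a linear map from differential forms on $\Sigma$ to invariant vector fields on $P$ that is smooth, local on $\Sigma$, and covariant under reparametrizations. This definition does not mention $E^n$. For every $n\ge1$ we prove the following.

\begin{itemize}
\item[A)] (Theorem \ref{thm:KS}.) The commutator of vector fields makes the currents into an $L_\infty$-algebra $\Cur(P)$, with a subalgebra $Q(P,\theta)$ of quantomorphisms. There is a commutative diagram whose vertical arrows are isomorphisms:
\[
\begin{tikzcd}[column sep=large]
L_\infty(M,\omega)\ar[r,"\psi_\omega"]\ar[d,"\Preq_\theta"'] & L_\infty(E^n,\omega)\ar[d,"\sigma_\theta"]\\
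Q(P,\theta)\ar[r,hook] & \Cur(P).
\end{tikzcd}
\]
\item[B)] (Theorem \ref{thm:hilb}.) The currents act faithfully, as operator-valued distributions, on a separable Hilbert space of equivariant functions on a completion of $P$. The constant $1$, which lies in degree $1-n$, acts by the scalars $\eta\mapsto i\int_\Sigma\eta$. Complete vector fields give essentially skew-adjoint operators. Reparametrizations of $\Sigma$ are unitarily implemented, and together with the currents they act irreducibly.
\item[C)] (Theorem \ref{thm:op}.) This action yields explicit $L_\infty$-morphisms from $L_\infty(M,\omega)$ and $L_\infty(E^n,\omega)$ to an $L_\infty$-algebra whose brackets are iterated commutators of operators. Both morphisms are injective on cohomology in every degree.
\end{itemize}

For $n=1$ the manifold $\Sigma$ is a point and we recover a), b), c). As in that case, a gauge transformation is a change of connection on a fixed bundle (Theorem \ref{thm:gauge}).

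The heart of A) is a classification of all currents, obtained by rescaling maps around a point of $\Sigma$. The difficulty in B) is that a mapping space has no Liouville measure. We replace it by a measure on $C^1$ maps for which one can integrate by parts any number of times.

The construction has limits. The bundle $P$ is infinite dimensional for $n\ge2$, which cannot be avoided in this approach (Remark \ref{rem:infdim}). It remembers only the transgression of a higher gerbe with curvature $\omega$. The Hilbert space depends on a choice of measure class. We do not treat polarizations or positivity of energy.

\medskip
{\bf Relation to the literature.}
Fiorenza--Rogers--Schreiber \cite{FRS} proved an analogue of b) for all $n$, as a quasi-isomorphism defined through an open cover of $M$. For $n=2$, global versions are due to Krepski--Vaughan \cite{KV} and Sevestre--Wurzbacher \cite{SW}. An analogue of a) for the derived symmetries of higher gerbes is conjectured by Bunk--M\"uller--Nuiten--Szabo \cite{BMNS}; we use a different notion of symmetry and do not address their conjecture. Rogers \cite{Ro2} asked how sections of the Courant algebroid act as operators on a categorified Hilbert space, and such spaces are studied in \cite{Bu,Zh}. We use an ordinary Hilbert space instead, and the higher structure comes from locality on $\Sigma$.

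Several ingredients are known. Transgressed line bundles go back to Gaw\c edzki \cite{Ga} and Brylinski \cite{Br}, and S\"amann--Szabo \cite{SS} applied them to 2-plectic quantization. That sections of $E^n$ give currents obeying formula \eqref{eq:comm} below was found, in other settings, by Alekseev--Strobl \cite{AS}, Bonelli--Zabzine \cite{BZ} and Alekseev--\v Severa \cite{ASe}. Our rescaling argument is of the kind used for natural operators \cite{KMS}. Representing currents by means of quasi-invariant measures is Goldin's method \cite{Go}. Shavgulidze \cite{Sh} discovered that such measures exist on diffeomorphisms of finite smoothness; see also Shimomura \cite{Shi}. We need a version with bounds on logarithmic derivatives of all orders, and prove it directly. The target algebra in C) is modelled on one that Kapustin--Sopenko \cite{KS} attach to lattice systems. As far as we know, the isomorphisms in A) and the representations in B) and C) are new for $n\ge2$.

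\medskip
{\bf Structure of the paper.}
\S\ref{sec:back} recalls the two $L_\infty$-algebras. Results A), B) and C) are proved in \S\ref{sec:cur}, \S\ref{sec:hilb} and \S\ref{sec:op}. Gauge transformations and moment maps are treated in \S\ref{sec:gauge}. Appendix \ref{app} constructs the measure used in \S\ref{sec:hilb}.

\section{Background on the two $L_\infty$-algebras}\label{sec:back}

Throughout, $M$ is a connected manifold of positive dimension, not necessarily compact, and $\omega$ is a closed $(n+1)$-form with periods in $2\pi\ZZ$. Non-degeneracy is assumed only where $L_\infty(M,\omega)$ appears. Our signs are those of \cite{MZ}.

\subsection{Derived brackets}\label{sec:derived}
Let $(\fa,\delta,\{\cdot,\cdot\})$ be a dg Lie algebra in degrees $\le0$. By Fiorenza--Manetti \cite{FM} and Getzler \cite{Ge}, the space $\fa^{<0}[-1]$ carries an $L_\infty$-structure, which we denote by $\mathsf D(\fa)$. Its unary bracket is $\delta$, replaced by zero on $\fa^{-1}$. Up to d\'ecalage signs, its $k$-ary bracket is a universal multiple of the graded symmetrization of
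\[
\{\cdots\{\{\delta a_1,a_2\},a_3\},\dots,a_k\},
\]
where terms with $a_1\notin\fa^{-1}$ are omitted. We use two consequences. First, morphisms of dg Lie algebras induce strict $L_\infty$-morphisms. Second, the brackets are built from three operations on $\fa^{<0}$: the map $\delta$ on $\fa^{\le-2}$, the bracket $\{a,b\}$, and the derived bracket $\{\delta a,b\}$.

\subsection{The higher Courant algebroid}
Write sections of $E^n$ as $e=(X,\alpha)$. The twisted Dorfman bracket is
\begin{equation}\label{eq:dorf}
[e,e']=\big([X,X'],\ \cL_X\alpha'-\iota_{X'}d\alpha+\iota_X\iota_{X'}\omega\big).
\end{equation}
Its skew-symmetrization is the twisted Courant bracket. Put $\sV^0=\Gamma(E^n)$ and $\sV^{-j}=\Omega^{n-1-j}(M)$ for $1\le j\le n-1$. From now on $\fa$ denotes the dg Lie algebra with
\[
\fa^{-1-j}=\sV^{-j},\qquad \fa^0=\Gamma(E^n)/d\Omega^{n-2}(M).
\]
Its differential is $d$ on forms and the projection on $\fa^{-1}$. For forms $\beta,\beta'\in\fa^{\le-2}$, its brackets are
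\begin{gather*}
\{e,e'\}=\iota_X\alpha'+\iota_{X'}\alpha,\qquad \{e,\beta\}=\iota_X\beta,\qquad\{\beta,\beta'\}=0,\\
\{\delta e,e'\}=[e,e'],\qquad\{\delta e,\beta\}=\cL_X\beta,\qquad\{\delta e,\delta e'\}=\delta[e,e'].
\end{gather*}
The three operations on $\fa^{<0}$ are those of the functions on $T^*[n]T[1]M$. Thus $\mathsf D(\fa)$ is the Lie $n$-algebra $L_\infty(E^n,\omega)$ of \cite[\S8]{Za} and \cite[\S3.3]{MZ}.

\subsection{Observables}
Let $\omega$ be non-degenerate. An $(n-1)$-form $\alpha$ is Hamiltonian if $d\alpha=-\iota_{v_\alpha}\omega$ for some vector field $v_\alpha$. The algebra $L_\infty(M,\omega)$ consists of the Hamiltonian forms in degree $0$ and of $\sV^{-j}$ in degree $-j<0$. Its differential is $d$. Its higher brackets vanish unless all entries have degree $0$, and then equal $-(-1)^{k(k+1)/2}\iota_{v_{\alpha_k}}\cdots\iota_{v_{\alpha_1}}\omega$.

Let $\mathsf A\subset L_\infty(E^n,\omega)$ be the subalgebra formed by $\sV^{<0}$ and the pairs $(v_\alpha,\alpha)$.

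\begin{theorem}[{\cite[\S4]{MZ}}]\label{thm:MZ}
There is an $L_\infty$-isomorphism $\psi_\omega\colon L_\infty(M,\omega)\to\mathsf A$. Its first component is $\alpha\mapsto(v_\alpha,\alpha)$ in degree $0$ and the identity in other degrees. For $k\ge2$,
\[
\psi_k(a_1,\dots,a_k)=B_{k-1}\sum_{l=1}^k(-1)^{k-l}\iota_{v_{a_1}}\cdots\widehat{\iota_{v_{a_l}}}\cdots\iota_{v_{a_k}}a_l .
\]
Here $B_{k-1}$ is a Bernoulli number, and $v_a=0$ if $a$ has negative degree.
\end{theorem}

\section{The prequantization bundle and its currents}\label{sec:cur}

In this section we define currents, classify them, and deduce Result A).

\subsection{Transgression}
Let $\cM$ be a connected component of the Fr\'echet manifold $C^\infty(\Sigma,M)$. Since $M$ is connected, every germ of a map at a point of $\Sigma$ occurs in $\cM$. Put $N=\Sigma\times M$, and regard forms on $\Sigma$ and $M$ as forms on $N$. The transgression of $\gamma\in\Omega^{n-1+k}(N)$ is the $k$-form on $\cM$ given by
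\[
\ol\gamma_f(Y_1,\dots,Y_k)=\int_{\gr f}\iota_{Y_k}\cdots\iota_{Y_1}\gamma,\qquad Y_l\in\Gamma(f^*TM),
\]
where $\gr f\subset N$ is the graph of $f$. The integral of $\ol\gamma$ over a chain $S$ is the integral of $\gamma$ over $S\times\Sigma$. Hence transgression commutes with $d$, and $\ol\omega$ is a closed 2-form with periods in $2\pi\ZZ$. The Weil--Kostant theorem holds on mapping spaces \cite[Ch.~2]{Br}, so there is a principal circle bundle $\pi\colon P\to\cM$ with a connection $\theta$ such that $d\theta=\pi^*\ol\omega$. We fix one.

Let $E$ generate the circle action. Every invariant vector field on $P$ is uniquely $Y^H+FE$, with $Y^H$ the horizontal lift of $Y\in\vX(\cM)$ and $F\in C^\infty(\cM)$. One has
\begin{equation}\label{eq:atiyah}
[Y^H+FE,\ Y'^H+F'E]=[Y,Y']^H+\big(YF'-Y'F-\ol\omega(Y,Y')\big)E.
\end{equation}

Call $Z\in\vX(N)$ \emph{projectable} if $Z=V+Z^v$, with $V\in\vX(\Sigma)$ and $Z^v$ tangent to $M$. By moving graphs it induces the vector field $\ol Z_f=Z^v|_{\gr f}-df(V)$ on $\cM$. Let $\fE$ be the Fr\'echet space of pairs $e=(Z,\gamma)$ with $Z$ projectable and $\gamma\in\Omega^{n-1}(N)$. It is closed under the bracket \eqref{eq:dorf} on $N$. Put
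\[
\xi_e=\ol Z^H+\ol\gamma\,E.
\]

\begin{lemma}\label{lem:xi}
Let $e=(Z,\gamma)$ and $e'$ lie in $\fE$.
\begin{itemize}
\item[(i)] $[\xi_e,\xi_{e'}]=\xi_{[e,e']}$.
\item[(ii)] $\cL_{\xi_e}\theta=\pi^*\,\ol{d\gamma+\iota_Z\omega}$. This vanishes if and only if $d\gamma+\iota_Z\omega=0$.
\item[(iii)] $\ol Z=0$ only if $Z=0$. Moreover, $\xi_e=0$ if and only if $Z=0$, the form $\gamma$ is closed, and the constant $\ol\gamma$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
Along $\gr f$, the fields $Z$ and $\ol Z_f$ differ by a field tangent to the graph. So transgression takes $\iota_Z$ to $\iota_{\ol Z}$ and $\cL_Z$ to $\cL_{\ol Z}$. The differentials of the functions $\ol\gamma$ separate tangent vectors, so $Z\mapsto\ol Z$ preserves brackets. Now \eqref{eq:atiyah} gives (i), and Cartan's formula gives the equation in (ii).

Next, let $\beta\in\Omega^n(N)$ satisfy $\ol\beta=0$. Testing on fields $Y$ of small support shows that $\beta$ vanishes on every $n$-plane spanned by a vertical vector and the tangent space of a graph. These planes are dense, so $\beta=0$. This completes (ii), and shows that $\ol\gamma$ is constant only if $d\gamma=0$. Finally, if $Z^v(x,f(x))=df_x(V)$ for all 1-jets of $f$, then $Z=0$. This gives (iii).
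\end{proof}

\subsection{Currents}

\begin{definition}\label{def:cur}
A \emph{current of degree $-j$} is a linear map
\[
J\colon\Omega^j(\Sigma)\to\vX(P)^{S^1},\qquad J(\eta)=(Y^\eta)^H+F^\eta E,
\]
with the following three properties.
\begin{itemize}
\item \emph{Smoothness.} The map $(\eta,p)\mapsto J(\eta)_p$ is smooth.
\item \emph{Locality.} The field $Y^\eta_f$ vanishes off $\supp\eta$. Its values on $\supp\eta$, and the number $F^\eta(f)$, depend only on the germ of $f$ along $\supp\eta$.
\item \emph{Covariance.} For every diffeomorphism $\varphi$ of $\Sigma$ isotopic to the identity, $Y^{\varphi^*\eta}_{f\circ\varphi}=Y^\eta_f\circ\varphi$ and $F^{\varphi^*\eta}(f\circ\varphi)=F^\eta(f)$.
\end{itemize}
The currents form a graded vector space $\Cur(P)$. The subspace $Q(P,\theta)$ of \emph{quantomorphisms} consists of the currents of negative degree, and of the currents of degree $0$ whose charge $J(1)$ preserves $\theta$.
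\end{definition}

For $a\in\sV^{-j}$ and $\eta\in\Omega^j(\Sigma)$, define $\eta a\in\fE$ as $(\eta X,\eta\alpha)$ if $a=(X,\alpha)$, and as $(0,\eta\wedge a)$ if $j>0$. Then
\[
J_a(\eta):=\xi_{\eta a}
\]
is a current of degree $-j$. We write $\sigma_\theta(a)=J_a$.

\begin{lemma}\label{lem:comm}
Let $a\in\sV^{-j}$, $b\in\sV^{-k}$, $\eta\in\Omega^j(\Sigma)$ and $\zeta\in\Omega^k(\Sigma)$. Then
\begin{align}
[J_a(\eta),J_b(\zeta)]&=J_{\{a,b\}}(\zeta\wedge d\eta)+(-1)^jJ_{\{\delta a,b\}}(\zeta\wedge\eta),\label{eq:comm}\\
J_{\delta a}&=(-1)^jJ_a\circ d\qquad\text{if }j>0.\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:d} is Stokes' theorem. For \eqref{eq:comm} we compute $[\eta a,\zeta b]$ and use Lemma \ref{lem:xi}(i). Let $j=0$ and $a=(X,\alpha)$. For every form $\beta$ on $M$,
\[
\cL_{\eta X}(\zeta\wedge\beta)=\zeta\wedge d\eta\wedge\iota_X\beta+\eta\zeta\wedge\cL_X\beta.
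\]
This settles the case $j=0<k$. Now let $k=0$ and $b=(X',\alpha')$. For every $j$ and $\beta$,
\[
-\iota_{\zeta X'}d(\eta\wedge\beta)=(-1)^j\zeta\,d\eta\wedge\iota_{X'}\beta-\zeta\eta\wedge\iota_{X'}d\beta.
\]
This settles the case $k=0<j$, since then $\{a,b\}=(-1)^j\iota_{X'}a$ and $\{\delta a,b\}=(-1)^{j-1}\iota_{X'}da$. For $j=k=0$, add the two formulas, with $\beta=\alpha'$ and $\beta=\alpha$ respectively. The remaining terms of \eqref{eq:dorf} are $\eta\zeta$ times those on $M$. For $j,k>0$ both sides vanish.
\end{proof}

\subsection{Classification of currents}

\begin{proposition}\label{prop:class}
The map $\sigma_\theta\colon\sV\to\Cur(P)$ is bijective.
\end{proposition}

\begin{proof}
For $n=1$ this is clear, so let $n\ge2$. A form of degree at most $n-1$ on $M$ is determined by its pullbacks to $\Sigma$. Hence $\sigma_\theta$ is injective.

Let $J$ be a current of degree $-j$. Choose an oriented chart $\RR^{n-1}\subset\Sigma$ and a chart $\RR^m\subset M$. For $\eta$ compactly supported in $\RR^{n-1}$, locality allows us to define $Y^\eta_g$ and $F^\eta(g)$ for every $g\in C^\infty(\RR^{n-1},\RR^m)$. To do so, take an element of $\cM$ that sends a large ball to $0\in\RR^m$, and add to it a cut-off of $g$. The result is smooth in $g$. On any compact set, an orientation-preserving affine map of $\RR^{n-1}$ agrees with a diffeomorphism of $\Sigma$ isotopic to the identity. So covariance holds for such affine maps. Put
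\[
\lambda_{x,t}(y)=x+ty,\qquad g_{x,t}=g\circ\lambda_{x,t}.
\]
The family $g_{x,t}$ is smooth in $(x,t)$, also at $t=0$, where it is the constant map $g(x)$.

\emph{The vector part.} By linearity and locality, $Y^\eta_g(x)$ depends only on the germs of $\eta$ and $g$ at $x$. In particular it is defined without any condition on $\supp\eta$. For $t>0$, covariance gives
\[
Y^\eta_g(x)=Y^{\lambda_{x,t}^*\eta}_{g_{x,t}}(0).
\]
As $t\to0$, the form $\lambda_{x,t}^*\eta$ tends to $0$ if $j>0$, and to the constant $\eta(x)$ if $j=0$. Hence $Y^\eta=0$ for $j>0$. For $j=0$ we get $Y^\eta_g(x)=\eta(x)X(g(x))$, where the smooth vector field $X$ is obtained by evaluating $Y^1$ on constant maps.

\emph{The scalar part.} Put $q=n-1-j$. Write $F^\eta(g)=\int\eta\wedge T_g$, where $T_g$ is a $q$-form with distribution coefficients. Covariance reads $T_{g\circ\lambda}=\lambda^*T_g$. Fix a component $T_g^I$ and a test function $\chi$ of integral $1$. The function
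\[
u(x,t)=\int\chi(y)\,T^I_{g_{x,t}}(y)\,dy
\]
is smooth in $(x,t)$. For $t>0$ it equals $t^q\int\chi(y)T^I_g(x+ty)\,dy$. So $t^{-q}u(\cdot,t)$ tends to $T_g^I$ as a distribution when $t\downarrow0$. Comparing with the Taylor expansion of $u$ in $t$, we find
\[
T^I_g(x)=\tfrac1{q!}\,\partial_t^qu(x,0).
\]
By the chain rule, $T_g(x)$ is therefore a polynomial in the derivatives of $g$ at $x$ of orders $1,\dots,q$. Its coefficients are smooth functions of $g(x)$ alone.

The identity $T_{g\circ\lambda}(0)=\lambda^*T_g(0)$ is polynomial in the linear map $\lambda$, so it holds for all $\lambda\in GL_{n-1}(\RR)$. Take $\lambda$ diagonal. This shows that the coefficient of $dx^1\wedge\dots\wedge dx^q$ is a combination of monomials $\partial_{I_1}g^{l_1}\cdots\partial_{I_r}g^{l_r}$, where $I_1,\dots,I_r$ partition $\{1,\dots,q\}$. A transposition inside one block fixes such a monomial, but reverses the sign of $dx^1\wedge\dots\wedge dx^q$. Hence only first derivatives occur. Equivariance under all permutations now gives $T_g=g^*\beta$ for a $q$-form $\beta$ on $\RR^m$.

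By locality and uniqueness, the fields $X$ and the forms $\beta$ obtained in different charts of $M$ agree on overlaps. They define an element $a\in\sV^{-j}$. Covariance and a partition of unity on $\Sigma$ give $J=J_a$.
\end{proof}

\subsection{The prequantization isomorphism}

\begin{theorem}\label{thm:KS}
\begin{itemize}
\item[(i)] For currents $J,J'$ of degrees $-j,-k$ there are unique currents, denoted $\{J,J'\}$ and $\{\delta J,J'\}$, such that
\[
[J(\eta),J'(\zeta)]=\{J,J'\}(\zeta\wedge d\eta)+(-1)^j\{\delta J,J'\}(\zeta\wedge\eta).
\]
Put $\delta J=(-1)^jJ\circ d$ for $j>0$. With these three operations, the formulas of \S\ref{sec:derived} make $\Cur(P)$ an $L_\infty$-algebra, and
\[
\sigma_\theta\colon L_\infty(E^n,\omega)\to\Cur(P)
\]
is a strict isomorphism.
\item[(ii)] Let $\omega$ be non-degenerate. Then $Q(P,\theta)$ is a subalgebra, and $\Preq_\theta:=\sigma_\theta\circ\psi_\omega$ is an $L_\infty$-isomorphism from $L_\infty(M,\omega)$ onto $Q(P,\theta)$.
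\end{itemize}
\end{theorem}

\begin{proof}
The two currents in (i) exist by Proposition \ref{prop:class} and Lemma \ref{lem:comm}. The products $\zeta\wedge\eta$ with $\eta$ closed near $\supp\zeta$ span $\Omega^{j+k}(\Sigma)$, so $\{\delta J,J'\}$ is unique. The products $\zeta\wedge d\eta$ span $\Omega^{j+k+1}(\Sigma)$, so $\{J,J'\}$ is unique too. By Lemma \ref{lem:comm}, the bijection $\sigma_\theta$ preserves the three operations. This proves (i).

By Lemma \ref{lem:xi}(ii), the charge of $J_{(X,\alpha)}$ preserves $\theta$ exactly when $d\alpha=-\iota_X\omega$. Hence $Q(P,\theta)=\sigma_\theta(\mathsf A)$, and (ii) follows from Theorem \ref{thm:MZ}.
\end{proof}

\begin{remark}\label{rem:infdim}
Let $n\ge2$. Using an embedding of $M$ in Euclidean space, choose finitely many functions $g_l\in\sV^{1-n}$ and vector fields $X_l$ with $\sum X_l(g_l)=1$. Then \eqref{eq:comm} gives the canonical commutation relation
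\[
\sum_l\big[J_{(X_l,0)}(\eta),J_{g_l}(\zeta)\big]=J_1(\eta\zeta)=\Big(\int_\Sigma\eta\zeta\Big)E.
\]
On a finite dimensional manifold, the value of the left side at a point depends only on 1-jets, so it has finite rank as a bilinear map in $(\eta,\zeta)$. Thus no finite dimensional circle bundle carries vector fields satisfying these relations.
\end{remark}

\section{The prequantum Hilbert space}\label{sec:hilb}

This section proves Result B). We represent all of $\fE$, which contains both the elements $\eta a$ and the reparametrizations $V=(V,0)$, for $V\in\vX(\Sigma)$.

\begin{theorem}\label{thm:hilb}
There are a separable Hilbert space $\cH$ of equivariant functions on a completion of $P$, a dense subspace $\cD$, and a linear map $e\mapsto\hat e$ from $\fE$ to skew-symmetric operators $\cD\to\cD$, with the following properties. Write $\hat J_a(\eta)=\widehat{\eta a}$.
\begin{itemize}
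\item[(i)] $[\hat e,\hat e']=\widehat{[e,e']}$, and $e\mapsto\hat e\Psi$ is continuous for each $\Psi\in\cD$.
\item[(ii)] $\hat e=0$ if and only if $\xi_e=0$. If $e=(0,\gamma)$, then $\hat e$ is multiplication by $i\ol\gamma$.
\item[(iii)] If $e=(Z,\gamma)$ with $Z$ complete, then $\hat e$ is essentially skew-adjoint. The unitary group $U^e_t$ that it generates preserves $\cD$.
\item[(iv)] If $V\in\vX(\Sigma)$ has flow $\varphi_t$, then $U^V_t\hat J_a(\eta)U^V_{-t}=\hat J_a(\varphi_t^*\eta)$.
\item[(v)] The groups $U^V_t$ and $U^{\eta a}_t$, with $a$ compactly supported, together act irreducibly on $\cH$.
\end{itemize}
In particular the map $a\mapsto\hat J_a$ is injective, the operators $\hat J_a(\eta)$ satisfy \eqref{eq:comm} and \eqref{eq:d}, and $\hat J_1(\eta)=i\big(\int_\Sigma\eta\big)\id$.
\end{theorem}

Note that $\eta X$ is complete whenever $X$ is.

\subsection{Strategy}
We extend $P$ and the flows of the $\xi_e$ to maps of class $C^1$. There we find a measure $\nu_0$ that allows integration by parts. Its translates generate a quasi-invariant measure class, so the flows become unitary groups. The square root of $\nu_0$ is a smooth vector for these groups, and this gives control of their generators.

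\subsection{Extension to $C^1$ maps}
Let $\cM^1$ be the component of $C^1(\Sigma,M)$ containing $\cM$. It is a Polish space in which $\cM$ is dense. A \emph{tube} is an open set $W\subset N$ that is diffeomorphic over $\Sigma$ to a vector bundle, and contains the graph of an element of $\cM$. The graph of any $f\in\cM^1$ has arbitrarily small neighbourhoods that are tubes. Let $\cM_W\subset\cM^1_W$ be the sets of smooth and of $C^1$ maps with graph in $W$.

Since $W$ retracts onto $\Sigma$, we have $\omega=dB_W$ on $W$ for some $n$-form $B_W$. Since $\cM_W$ is a Fr\'echet space, $P$ has a section $s_W$ over it with $s_W^*\theta=\ol{B_W}$. On a smaller tube inside $W\cap W'$ we have $B_{W'}-B_W=d\gamma$, and there $s_{W'}/s_W$ is a constant multiple of $e^{i\ol\gamma}$. This function is continuous in the $C^1$ topology. So $P$ extends to a topological circle bundle $P^1\to\cM^1$.

Let $e=(Z,\gamma)$, with $Z$ complete and with flow $\phi_t$. This flow acts on $\cM^1$ by moving graphs. In the trivialization $s_W$, as long as the graph stays in $W$, the flow of $\xi_e$ is
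\begin{equation}\label{eq:flow}
\Phi^e_t(f,u)=\Big(\phi_tf,\ u\exp\Big(i\int_0^t\ol{\phi_s^*(\gamma-\iota_ZB_W)}(f)\,ds\Big)\Big).
\end{equation}
Hence $\Phi^e_t$ extends continuously to $P^1$. By Lemma \ref{lem:xi}(ii) we have $(\Phi_t^e)^*\theta=\theta+\pi^*\ol{C_t}$, where $C_t=\int_0^t\phi_s^*(d\gamma+\iota_Z\omega)\,ds$. For $e'=(Z',\gamma')$ it follows that
\begin{equation}\label{eq:Ad}
(\Phi^e_t)^*\xi_{e'}=\xi_{A^e_te'},\qquad A^e_te':=\big(\phi_t^*Z',\ \phi_t^*\gamma'-\iota_{\phi_t^*Z'}C_t\big).
\end{equation}
The map $A^e_t$ is continuous and linear, and $\frac{d}{dt}\big|_0A^e_te'=[e,e']$.

Let $\fE_c\subset\fE$ consist of the pairs $(V+Z^v,\gamma)$ with $Z^v$ and $\gamma$ compactly supported. Their vector parts are complete, and $A^e_t$ preserves $\fE_c$ when $e\in\fE_c$. Let $\cG$ be the group of diffeomorphisms of $N$ generated by the flows of these vector parts.

\subsection{Smooth measures}
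A \emph{cylinder function} on $\cM^1$ is a function $F=h(\ol{\gamma_1},\dots,\ol{\gamma_q})$, with $h$ smooth and $\gamma_l\in\Omega^{n-1}(N)$. Cylinder functions are continuous, and countably many of them separate points, so they generate the Borel $\sigma$-algebra. A projectable field acts on them by $ZF=\sum_l\partial_lh\cdot\ol{\cL_Z\gamma_l}$.

\begin{definition}
A compactly supported probability measure $\nu_0$ on $\cM^1$ is \emph{smooth} if it has two properties. First, for all projectable $Z_1,\dots,Z_r$ there is a function $\ell(Z_1,\dots,Z_r)$ such that
\begin{equation}\label{eq:ibp}
\int Z_1\cdots Z_rF\,d\nu_0=\int F\,\ell(Z_1,\dots,Z_r)\,d\nu_0
\end{equation}
for all cylinder functions $F$. Second, $\ell$ is a continuous multilinear map into $L^p(\nu_0)$, for every $r$ and every $p<\infty$.

A smooth measure is \emph{indecomposable} if the following holds. Whenever all the identities \eqref{eq:ibp} remain true with both integrals taken over a Borel set $A$, one has $\nu_0(A)\in\{0,1\}$.
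\end{definition}

The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:measure}
For every tube $W$ there is an indecomposable smooth measure with support in $\cM^1_W$.
\end{proposition}

Fix such $W$ and $\nu_0$.

\begin{lemma}\label{lem:sqrt}
Let $\phi_t$, for $t\in\RR^r$, be a smooth family in $\cG$, and put $\nu_t=(\phi_t)_*\nu_0$.
\begin{itemize}
\item[(i)] The map $t\mapsto\nu_t$ is smooth for the total variation norm. For each multi-index $\kappa$ one has $\partial^\kappa\nu_t=\ell_{\kappa,t}\nu_t$, and $\|\ell_{\kappa,t}\|_{L^p(\nu_t)}$ is locally bounded in $t$ for each $p<\infty$.
\item[(ii)] Suppose that $\nu_t=\rho_t\nu$ for a probability measure $\nu$. Then $t\mapsto\sqrt{\rho_t}$ is smooth into $L^2(\nu)$, with first derivatives $\frac12\ell_{\kappa,t}\sqrt{\rho_t}$, $|\kappa|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The fields $Z_{l,t}=(D\phi_t)^{-1}\partial_l\phi_t$ are projectable, and $\partial_l(F\circ\phi_t)=Z_{l,t}(F\circ\phi_t)$. By iteration, $\partial^\kappa(F\circ\phi_t)$ is obtained by applying to $F\circ\phi_t$ a sum of products of the $Z_{l,t}$ and their $t$-derivatives. So \eqref{eq:ibp} gives
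\[
\partial^\kappa\int F\,d\nu_t=\int F\,\ell_{\kappa,t}\,d\nu_t,
\]
with the stated bounds on $\ell_{\kappa,t}$. The total variation norm is a supremum over cylinder functions with $|F|\le1$. Taylor's formula holds uniformly in such $F$, which proves (i).

(ii) Cut off in $t$ and expand $\rho_t$ in a Fourier series. The coefficients decrease rapidly in $L^1(\nu)$, hence also almost everywhere. So we may assume that $\rho_t(f)$ is smooth and non-negative in $t$ for almost every $f$. For $c>0$ and $k\ge1$ we have $(\rho+c)^{1/2-k}\rho^k\le\rho^{1/2}$. Hence for $\kappa\ne0$ the chain rule gives
\[
\big|\partial^\kappa\sqrt{\rho_t+c}\big|\le C_\kappa\sqrt{\rho_t}\sum_{\kappa_1+\dots+\kappa_k=\kappa,\ \kappa_l\ne0}|\ell_{\kappa_1,t}\cdots\ell_{\kappa_k,t}|.
\]
By H\"older's inequality, the right side is locally bounded in $L^2(\nu)$. By Taylor's formula, the maps $t\mapsto\sqrt{\rho_t+c}$ are then smooth into $L^2(\nu)$, with derivatives locally bounded independently of $c$. They converge uniformly as $c\to0$. By the interpolation inequalities for derivatives, all their derivatives converge locally uniformly. The formula for the first derivatives follows by dominated convergence.
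\end{proof}

\begin{lemma}\label{lem:nu}
There is a probability measure $\nu$ on $\cM^1$ whose null sets are the sets that are null for every $\phi_*\nu_0$, $\phi\in\cG$. It is quasi-invariant under all complete projectable flows, it is ergodic under $\cG$, and its support is $\cM^1$.
\end{lemma}

\begin{proof}
Consider tuples $(Z_1,\dots,Z_r)$ of projectable fields with vertical parts supported in a fixed compact set. They form a separable Fr\'echet space. The measure $(\exp Z_1\cdots\exp Z_r)_*\nu_0$ depends continuously on the tuple, in total variation. Indeed, along the segment joining two tuples its derivative has norm $\|\ell(Z_t)\|_{L^1}$, where $Z_t=(D\phi_t)^{-1}\partial_t\phi_t$, and $Z_t$ tends to $0$ as the tuples approach each other. Hence the set of all $\phi_*\nu_0$ contains a dense sequence $(\phi_k)_*\nu_0$. Put $\nu=\sum_{k\ge1}2^{-k}(\phi_k)_*\nu_0$. It has the stated null sets. On the compact support of each summand, a complete flow agrees for bounded times with a flow in $\cG$. This gives quasi-invariance.

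Let $A$ be invariant modulo null sets under each element of $\cG$. Take $\phi_t=\exp(t_rZ_r)\cdots\exp(t_1Z_1)$. Then $\int_AF\circ\phi_t\,d\nu_0=\int_AF\,d\nu_t$ for bounded cylinder functions $F$. Apply $\partial_1\cdots\partial_r$ at $t=0$, using Lemma \ref{lem:sqrt}(i). This gives \eqref{eq:ibp} over $A$. Since $\nu_0$ has compact support, the identity extends to all $F$ and all projectable fields. Hence $\nu_0(A)\in\{0,1\}$, and $\nu(A)=\nu_0(A)$ by invariance.

The support of $\nu$ is closed and $\cG$-invariant. In a tube, translation by a smooth section agrees on any compact set with an element of $\cG$. So if the support meets some $\cM^1_{W'}$, it contains a dense subset of it, and hence all of it. Thus the support is open as well, and equals $\cM^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hilb}}
Let $\cH$ be the space of Borel functions $\Psi\colon P^1\to\CC$ with $\Psi(pu)=u\Psi(p)$ and $\int|\Psi|^2d\nu<\infty$, modulo null functions. It is separable. For $e=(Z,\gamma)$ with $Z$ complete, put
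\[
U^e_t\Psi=\Big(\frac{d(\phi_{-t})_*\nu}{d\nu}\Big)^{1/2}\,\Psi\circ\Phi^e_t.
\]
This is a one-parameter group of unitary operators. By \eqref{eq:Ad},
\begin{equation}\label{eq:conj}
U^e_t\,U^{e'}_s\,U^e_{-t}=U_s^{A^e_te'}.
\end{equation}
Say that $\Psi$ is \emph{carried by} a compact set $K\subset M$ if it vanishes over all maps whose image is not contained in $K$. Let $\cD$ consist of the vectors $\Psi$ that are carried by some compact set, and for which
\[
(t_1,\dots,t_r)\mapsto U^{e_1}_{t_1}\cdots U^{e_r}_{t_r}\Psi
\]
is smooth for all $e_1,\dots,e_r\in\fE_c$. For $e\in\fE_c$ put $\hat e\Psi=\frac d{dt}\big|_0U^e_t\Psi$. Both $U_t^e$ and $\hat e$ preserve $\cD$, and $\hat e$ is skew-symmetric.

\smallskip
\emph{Step 1: a smooth vector.}
Define $\Psi_0(f,u)=u\,(d\nu_0/d\nu)^{1/2}(f)$ in the trivialization $s_W$, and $\Psi_0=0$ elsewhere. We claim that $\Psi_0\in\cD$. By \eqref{eq:conj} it suffices to prove smoothness near $t=0$, for all choices of the $e_l$. There, \eqref{eq:flow} gives
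\[
(U^{e_1}_{t_1}\cdots U^{e_r}_{t_r}\Psi_0)(f,u)=u\,e^{i\ol{\gamma_t}(f)}\sqrt{\rho_t(f)}.
\]
Here $\gamma_t$ is a smooth family of $(n-1)$-forms, and $\rho_t$ is as in Lemma \ref{lem:sqrt}. The functions $\rho_t$ vanish off a fixed compact subset of $\cM^1_W$, on which all $t$-derivatives of $\ol{\gamma_t}$ are bounded. So Lemma \ref{lem:sqrt}(ii) proves the claim. It also gives
\begin{equation}\label{eq:gen}
\hat e\Psi_0=\big(i\,\ol{\gamma-\iota_ZB_W}-\tfrac12\ell(Z)\big)\Psi_0.
\end{equation}

Let $\cD_0\subset\cD$ be the span of the vectors $U\Psi_0$, where $U$ is a product of operators $U^e_t$ with $e\in\fE_c$. These operators include multiplication by $e^{i\ol\gamma}$ for compactly supported $\gamma$. Suppose that $\Psi$ is orthogonal to $\cD_0$. By uniqueness of Fourier transforms, the product of $\Psi$ with the conjugate of each $U\Psi_0$ vanishes almost everywhere. So $\Psi$ vanishes almost everywhere for each $\phi_*\nu_0$, that is, $\Psi=0$. Hence $\cD_0$ is dense.

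\smallskip
\emph{Step 2: property (i).}
By \eqref{eq:gen} and \eqref{eq:conj}, for $\Psi'\in\cD_0$ the map $e\mapsto\hat e\Psi'$ is linear, and continuous for the topology of $\fE$. For $\Psi\in\cD$ we have $\langle\hat e\Psi,\Psi'\rangle=-\langle\Psi,\hat e\Psi'\rangle$. So $\hat e\Psi$ is linear in $e\in\fE_c$.

If $\Psi$ is carried by $K$ and $e$ vanishes near $\Sigma\times K$, then $U^e_t\Psi=\Psi$. For arbitrary $e=(V+Z^v,\gamma)\in\fE$ we may therefore define $\hat e\Psi$ by replacing $e$ with $(V+\chi Z^v,\chi\gamma)$, where $\chi\in C_c^\infty(M)$ equals $1$ near $K$. The linear map $e\mapsto\hat e\Psi$ has continuous pairings with the dense space $\cD_0$. By the closed graph theorem it is continuous.

For $e,e'\in\fE_c$, equation \eqref{eq:conj} gives $U^e_t\hat e'U^e_{-t}\Psi=\widehat{A^e_te'}\,\Psi$. Differentiating at $t=0$ yields $[\hat e,\hat e']\Psi=\widehat{[e,e']}\Psi$. The general case follows by cutting off.

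\smallskip
\emph{Step 3: properties (ii), (iii) and (iv).}
By \eqref{eq:flow}, the pair $(0,\gamma)$ acts by $i\ol\gamma$. With Lemma \ref{lem:xi}(iii), this shows that $\xi_e=0$ implies $\hat e=0$. Conversely let $\hat e=0$. Its commutator with the operator of $(0,\gamma')$ is multiplication by $i\ol{\cL_Z\gamma'}$. Since $\nu$ has full support, this continuous function vanishes for every $\gamma'$. Hence $\ol Z=0$, so $Z=0$, and then $\ol\gamma=0$. This proves (ii).

Let $Z$ be complete and $\Psi\in\cD$. For bounded $t$, the vector $U^e_t\Psi$ does not change if $e$ is cut off far enough away. So $U^e_t$ preserves $\cD$ and is differentiable on it, with derivative $\hat e$. A dense invariant subspace of differentiable vectors is a core for the generator of a unitary group \cite[Thm.~VIII.10]{RS}. This proves (iii). Property (iv) follows from \eqref{eq:conj}, because $A^V_t(\eta a)=(\varphi_t^*\eta)a$.

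\smallskip
\emph{Step 4: property (v).}
Let $T$ be a bounded operator commuting with the groups in (v). For their generators $\hat e$ and all $\Psi,\Psi'\in\cD$ we have $\langle T\hat e\Psi,\Psi'\rangle=-\langle T\Psi,\hat e\Psi'\rangle$. These elements $e$ span a dense subspace of $\fE$, so by (i) the identity holds for all $e$. Therefore $\langle TU^e_t\Psi,U^e_t\Psi'\rangle$ is constant in $t$, and $T$ commutes with $U^e_t$ for every $e\in\fE_c$.

The operators $e^{i\ol\gamma}$ generate the maximal abelian algebra $L^\infty(\nu)$. So $T$ is multiplication by a function. This function is $\cG$-invariant, hence constant by Lemma \ref{lem:nu}. \qed

\section{Higher brackets as commutators of operators}\label{sec:op}

The charges $\hat J_e(1)$ represent only the degree zero cohomology of $L_\infty(E^n,\omega)$. We now show that the local operators represent all of it. This is Result C).

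\subsection{The algebra of local operators}
For $U\subset\Sigma$ open, let $\fo(U)$ be the span of the operators $\hat J_a(\eta)$ with $\eta\in\Omega_c(U)$. By \eqref{eq:comm},
\[
[\fo(U),\fo(U')]\subset\fo(U\cap U').
\]
Choose a finite cover $\{U_l\}$ of $\Sigma$ whose non-empty intersections $U_I$ are diffeomorphic to $\RR^{n-1}$. Choose a partition of unity $\{\rho_l\}$ subordinate to it. These choices do not involve $M$. Let $\Lambda$ be the exterior algebra on generators $\vartheta_l$ of degree $-1$, with differential $\partial\vartheta_l=1$. With $U_\emptyset=\Sigma$, the space
\[
\fK=\bigoplus_I\vartheta_I\otimes\fo(U_I)\ \subset\ \Lambda\otimes\mathrm{End}(\cD)
\]
is a dg Lie algebra under the graded commutator. The higher brackets of $\mathsf D(\fK)$ are thus iterated commutators of operators on $\Lambda\otimes\cD$.

In the graded commutative algebra $\Lambda\otimes\Omega(\Sigma)$, put $\rho=\sum\vartheta_l\rho_l$ and $w=d\rho$. Then
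\[
\rho^2=0,\qquad\partial\rho=1,\qquad\partial w=0.
\]
Extend $\hat J_a$ by $\hat J_a(\lambda\otimes\eta)=\lambda\otimes\hat J_a(\eta)$, and define
\[
\mathsf R(a)=\hat J_a(\rho w^j)\quad\text{for }a\in\sV^{-j},\qquad\mathsf R(\delta e)=\hat J_e(1)\quad\text{for }e\in\sV^0.
\]
The coefficient of $\vartheta_I$ in $\rho w^j$ has compact support in $U_I$, so $\mathsf R$ takes values in $\fK$. It is well defined on $\fa^0$ by \eqref{eq:d}.

\subsection{The morphism}

\begin{theorem}\label{thm:op}
The map $\mathsf R\colon\fa\to\fK$ is a morphism of dg Lie algebras. The resulting $L_\infty$-morphisms
\[
\mathsf R\colon L_\infty(E^n,\omega)\to\mathsf D(\fK),\qquad\mathsf R\circ\psi_\omega\colon L_\infty(M,\omega)\to\mathsf D(\fK)
\]
are injective on cohomology in every degree. The first is strict, and the second has components $\mathsf R\circ\psi_k$.
\end{theorem}

\begin{proof}
Let $\eta=\lambda\eta_0$ and $\zeta=\mu\zeta_0$. Here $\eta_0,\zeta_0$ are forms of degrees $j,k$, and $\lambda,\mu\in\Lambda$ have degrees $-j-1,-k-1$. The Koszul rule gives $\zeta\,d\eta=\lambda\mu\,\zeta_0\wedge d\eta_0$. So \eqref{eq:comm} becomes
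\[
[\hat J_a(\eta),\hat J_b(\zeta)]=\hat J_{\{a,b\}}(\zeta\,d\eta)\pm\hat J_{\{\delta a,b\}}(\zeta\eta),
\]
with a sign depending only on $j$ and $k$. For $\eta=\rho w^j$ and $\zeta=\rho w^k$ we have $\zeta\,d\eta=\rho w^{j+k+1}$ and $\zeta\eta=0$. Hence $[\mathsf Ra,\mathsf Rb]=\mathsf R\{a,b\}$. Brackets with $\fa^0$ are preserved by \eqref{eq:comm} with $\eta=1$.

Next, $\partial\mathsf R(a)=\hat J_a(w^j)$. For $j=0$ this is $\mathsf R(\delta a)$ by definition. For $j>0$, write $w^j=d(\rho w^{j-1})$ and apply \eqref{eq:d}. Its sign cancels the sign from moving $d$ past $j$ generators of $\Lambda$, and we obtain $\mathsf R(\delta a)$ again. So $\mathsf R$ is a morphism.

For injectivity, let $\sW(U)$ be the part of $\Omega_c(U)\otimes\fa^{<0}$ of total degree $\le-1$. Give it the differential $D=d+\delta$, replaced by zero in degree $-1$. Apart from vector fields in its top degree, it is a shift of $\Omega_c(U)\otimes\Omega(M)$ truncated above degree $n-1$.

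Let $U\cong\RR^{n-1}$. By the K\"unneth formula, $\Omega_c(U)\otimes\Omega(M)$ has no cohomology below degree $n-1$. In degree $n-1$, a closed element $\gamma$ is exact if and only if the constant $\ol\gamma$ vanishes. So Theorem \ref{thm:hilb}(ii) and Lemma \ref{lem:xi}(iii) show that
\[
0\to\sW^{-n}(U)\to\dots\to\sW^{-1}(U)\to\fo(U)\to0
\]
is exact.

Form the double complex $\mathsf T=\bigoplus_{I\ne\emptyset}\vartheta_I\otimes\sW(U_I)$, with differential $\partial-D$, where $\partial$ is replaced by zero for $|I|=1$. Up to shifts, it has two quasi-isomorphisms
\[
\fK^{<0}\longleftarrow\mathsf T\longrightarrow\sW(\Sigma).
\]
The first comes from the exact sequences above. The second sums the components with $|I|=1$, and is a quasi-isomorphism by the Mayer--Vietoris sequence for compact supports.

For $a\in\sV^{-j}$ put $\widetilde{\mathsf R}(a)=\sum_{l=0}^j\rho w^l\otimes a\in\mathsf T$. This is a chain map, since
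\[
(\partial-D)\widetilde{\mathsf R}(a)=\sum_{l=1}^jw^l\otimes a-\sum_{l=0}^{j-1}\big(w^{l+1}\otimes a-\rho w^l\otimes\delta a\big)=\sum_{l=0}^{j-1}\rho w^l\otimes\delta a.
\]
Its two projections are $\mathsf R$ and $a\mapsto1\otimes a$. The latter has a left inverse, namely evaluation at a point of $\Sigma$. Hence $\mathsf R$ is injective on cohomology. Finally $\psi_1$ is injective on cohomology, being injective in degree $0$ and the identity in lower degrees.
\end{proof}

\section{Gauge transformations}\label{sec:gauge}

Let $\widetilde\omega=\omega+dB$, with $B\in\Omega^n(M)$. The gauge transformation $\tau_B(X,\alpha)=(X,\alpha+\iota_XB)$, extended by the identity in negative degrees, is a strict isomorphism $L_\infty(E^n,\omega)\to L_\infty(E^n,\widetilde\omega)$. The same bundle $P$, with connection $\widetilde\theta=\theta+\pi^*\ol B$, prequantizes $\widetilde\omega$.

\begin{theorem}\label{thm:gauge}
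The $L_\infty$-algebra $\Cur(P)$ and its action on $\cH$ are the same for $\theta$ and $\widetilde\theta$. Moreover $\sigma_{\widetilde\theta}^{-1}\circ\sigma_\theta=\tau_B$.
\end{theorem}

\begin{proof}
An invariant vector field with components $(Y,F)$ for $\theta$ has components $(Y,F+\ol B(Y))$ for $\widetilde\theta$. This change preserves the conditions of Definition \ref{def:cur}. The brackets of $\Cur(P)$ use only the commutator of vector fields, so they are unchanged. The field $\xi_{(Z,\gamma)}$ for $\theta$ is the field $\xi_{(Z,\gamma+\iota_ZB)}$ for $\widetilde\theta$, which gives the formula. Finally, the sections $s_W$ serve for both connections, and $\nu$ does not depend on $\omega$. So $\cH$, $\cD$ and the unitary group of a given vector field are unchanged.
\end{proof}

Now let both forms be non-degenerate, and let a Lie algebra $\mathfrak g$ act on $M$ preserving $\omega$ and $B$. A homotopy comoment map \cite{CFRZ} is an $L_\infty$-morphism $f\colon\mathfrak g\to L_\infty(M,\omega)$ lifting the action. By Theorem \ref{thm:KS}, such maps correspond bijectively to $L_\infty$-lifts of the action to $Q(P,\theta)$. Given $f$, there is a twisted comoment map $\widetilde f$ for $\widetilde\omega$, and Miti and Zambon proved that $\tau_B\circ\psi_\omega\circ f=\psi_{\widetilde\omega}\circ\widetilde f$ \cite[\S5]{MZ}. With Theorem \ref{thm:gauge} this takes a geometric form, which they had obtained for $n=1$.

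\begin{corollary}
The lifts $\Preq_\theta\circ f$ and $\Preq_{\widetilde\theta}\circ\widetilde f$ are equal as $L_\infty$-morphisms $\mathfrak g\to\Cur(P)$. In particular they give the same operators on $\cH$.
\end{corollary}

\appendix
\section{The proof of Proposition \ref{prop:measure}}\label{app}

We move a fixed graph by an infinite composition of small random maps. A vector field is then written as a variation of the random parameters, by an iteration on shrinking complex strips as in KAM theory. Integration by parts in the parameters, as in Malliavin calculus, gives \eqref{eq:ibp}.

Call a sequence \emph{rapid} if it is $O(C^{-j})$ for every $C>0$.

\subsection{A random map of the torus}
Let $\TT=\RR^s/2\pi\ZZ^s$. Use the maximum norm on $\CC^s$, and put $|m|=\sum|m_l|$ for $m\in\ZZ^s$. Let $S(r)$ be the strip $|\mathrm{Im}\,z|<r$, and let $\|\cdot\|_r$ be the supremum norm on it. Put $r_j=2^{-j}$.

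Let $\Pi_j$ be the truncation of Fourier series to $|m|\le Lj2^j$. A holomorphic periodic field $Y$ has Fourier coefficients bounded by $e^{-r|m|}\|Y\|_r$. Also
\[
\sum_{|m|>Lj2^j}e^{-r_j|m|/2}\le e^{-Lj/4}(9\cdot2^j)^s.
\]
So we can fix $L$ such that, for all $j\ge1$,
\begin{equation}\label{eq:tail}
\|(1-\Pi_j)Y\|_{r_j}\le2^{-j-1}\|Y\|_{3r_j/2}.
\end{equation}

Let $(v_i)_{i\in I_j}$ be the basis of the image of $\Pi_j$ formed by fields $\cos(m\cdot x)\partial_l$ and $\sin(m\cdot x)\partial_l$. We regard the index sets $I_j$ as disjoint, and write $I_{\le j}$ and $I$ for their unions. The numbers $|I_j|$, $\|v_i\|_{2r_j}$ and $\|Dv_i\|_{2r_j}$ grow at most exponentially in $j$. Given $0<c\le1/8$, we can thus choose $\epsilon>0$ such that
\[
\epsilon^j\sum_{i\in I_j}\big(\|v_i\|_{2r_j}+\|Dv_i\|_{2r_j}\big)\le c\,r_j^2\qquad\text{for all }j\ge1.
\]
For complex parameters with $|t_i|<2$, put
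\[
g_j=\id+\epsilon^j\sum_{i\in I_j}t_iv_i,\qquad G_j=g_1\circ\dots\circ g_j,\qquad G_0=\id.
\]
On $S(2r_j)$, both $g_j-\id$ and $Dg_j-1$ are bounded by $2cr_j^2\le r_j/8$. So $g_j$ maps $S(3r_j/2)$ into $S(r_{j-1})$. Write $\partial_i=\partial/\partial t_i$. On $S(3r_j/2)$ the chain rule gives
\begin{equation}\label{eq:bounds}
|Dg_j^{\pm1}|\le2,\qquad|DG_j^{\pm1}|\le2,\qquad\sum_{i\in I_{\le j}}|\partial_iG_j|\le1,
\end{equation}
where the exponents refer to matrix inverses.

It follows that $\|G_j-G_{j-1}\|_{r_j}\le4cr_j^2$. Let $\Omega=[-1,1]^I$. By Cauchy's estimates, $G_j$ converges in $C^1(\TT,\TT)$, uniformly in $t\in\Omega$. The limit $G$ depends continuously on $t$, and is $O(c)$-close to the identity in $C^1$. In the same way, the maps $T_j=g_{j+1}\circ g_{j+2}\circ\cdots$ are $C^1$, with $|DT_j|\le2$. We have $G=G_j\circ T_j$, and $\partial_iG=(\partial_iG_j)\circ T_j$ for $i\in I_{\le j}$. Hence, by \eqref{eq:bounds} and Cauchy's estimates,
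\begin{equation}\label{eq:dG}
\|\partial_iG\|_{C^1}=O(2^j)\qquad\text{for }i\in I_j.
\end{equation}

\subsection{Lifting vector fields}

\begin{lemma}\label{lem:lift}
For each $X\in\vX(\TT)$ there are real functions $b_i$ on $\Omega$ such that
\[
X\circ G=\sum_{i\in I}b_i\,\partial_iG\qquad\text{in }C^1.
\]
For $i\in I_j$, the function $b_i$ is smooth and depends only on the variables in $I_{\le j}$. For each $k$, the sequence $\max_{i\in I_j,\,|\kappa|\le k}\sup_\Omega|\partial^\kappa b_i|$ is rapid, uniformly for $X$ in a bounded set.
\end{lemma}

\begin{proof}
Write $X=\sum_{j\ge1}X_j$. Here $X_1$ contains the frequencies $|m|\le2$, and $X_j$ contains those with $2^{j-1}<|m|\le2^j$. Since $X$ is smooth, the sequence $x_j=\|X_j\|_{4r_j}$ is rapid.

Let $Q_j$ be the set of complex parameters with each $t_i$ at distance less than $r_j$ from $[-1,1]$. The map $G_j$ is real at real points. So by \eqref{eq:bounds} it sends $Q_j\times S(3r_j/2)$ into $S(4r_j)$. Starting from $R_0=0$, define
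\begin{align*}
Y_j&=R_{j-1}\circ g_j+(DG_{j-1}\circ g_j)^{-1}(X_j\circ G_j)&&\text{on }Q_j\times S(3r_j/2),\\
R_j&=(Dg_j)^{-1}(1-\Pi_j)Y_j&&\text{on }Q_j\times S(r_j).
\end{align*}
Define the $b_i$ by $\Pi_jY_j=\epsilon^j\sum_{i\in I_j}b_iv_i$. All these maps are holomorphic.

Let $y_j=\sup|Y_j|$. By \eqref{eq:tail} and \eqref{eq:bounds},
\[
\sup|R_j|\le2^{-j}y_j,\qquad y_j\le2^{1-j}y_{j-1}+2x_j.
\]
So $y_j$ is rapid. For $i\in I_j$ we have $|b_i|\le2\epsilon^{-j}y_j$ on $Q_j$. Cauchy's estimates cost a factor $O(2^{jk})$ for $k$ derivatives. This gives the stated bounds.

We claim that
\[
\sum_{l\le j}X_l\circ G_j=\sum_{i\in I_{\le j}}b_i\,\partial_iG_j+DG_j\cdot R_j.
\]
Indeed, compose the identity for $j-1$ with $g_j$ and add $X_j\circ G_j$. The right side becomes $\sum_{i\in I_{\le j-1}}b_i\partial_iG_j+(DG_{j-1}\circ g_j)Y_j$. Splitting $Y_j=\Pi_jY_j+Dg_j\cdot R_j$ gives the claim. Now compose with $T_j$ and let $j\to\infty$. We obtain the formula of the lemma with uniform convergence. By \eqref{eq:dG} the series also converges in $C^1$.
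\end{proof}

\subsection{A smooth measure}
Embed $N$ as a submanifold of some torus $\TT$, and let $\varpi$ be the projection of a tubular neighbourhood onto $N$. Fix $f_0\in\cM_W$. If $c$ is small, then $\varpi(G(\gr f_0))$ is the graph of a map $\mathbf f\in\cM^1_W$, which depends continuously on $t\in\Omega$. These maps form a compact set $\cC\subset\cM^1_W$.

Lift each projectable $Z$ along $\varpi$ and cut it off. This gives $X_Z\in\vX(\TT)$, continuous and linear in $Z$, which is $\varpi$-related to $Z$ near all the sets $G(\gr f_0)$ and $\gr\mathbf f$. Let $b_i$ be the coefficients of $X_Z$ from Lemma \ref{lem:lift}. For a cylinder function $F$, the number $F(\mathbf f)$ is a continuously differentiable function of $G\in C^1$. Its derivative in the direction $X_Z\circ G$ is $(ZF)(\mathbf f)$. Therefore
\begin{equation}\label{eq:chain}
(ZF)(\mathbf f)=\sum_ib_i\,\partial_i\big(F(\mathbf f)\big),\qquad\big|\partial_i\big(F(\mathbf f)\big)\big|=O(2^j)\quad\text{for }i\in I_j.
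\end{equation}

Make the $t_i$ independent, each with density proportional to $\exp(-1/(1-t^2))$. The logarithmic derivative of this density is $\lambda(t)=-2t/(1-t^2)^2$. It lies in every $L^p$ with $p<\infty$, and so do all its derivatives.

Call a series $h=\sum_jh_j$ \emph{admissible} if it has two properties. First, $h_j$ depends only on the variables in $I_{\le j}$, and is a polynomial in the $(1-t_i^2)^{-1}$ with coefficients smooth on the closed cube. Second, $\max_{|\kappa|\le k}\|\partial^\kappa h_j\|_{L^p}$ is rapid for all $k$ and all $p<\infty$. Define a new series by
\[
(Z^*h)_j=-\sum_{\max(l,l')=j}\ \sum_{i\in I_l}\big(\partial_i+\lambda(t_i)\big)(b_ih_{l'}).
\]
The number of terms grows at most exponentially in $j$, and each term has a rapid factor. By H\"older's inequality, $Z^*h$ is admissible.

Multiply \eqref{eq:chain} by $h$ and integrate each term by parts in $t_i$. The boundary terms vanish and all sums converge absolutely. This gives $\mathbb E[(ZF)(\mathbf f)\,h]=\mathbb E[F(\mathbf f)\,Z^*h]$. By iteration,
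\[
\mathbb E\big[(Z_1\cdots Z_rF)(\mathbf f)\big]=\mathbb E\big[F(\mathbf f)\,Z_r^*\cdots Z_1^*1\big].
\]
So the law $\mu_1$ of $\mathbf f$ satisfies \eqref{eq:ibp}, with $\ell$ the conditional expectation of $Z_r^*\cdots Z_1^*1$ given $\mathbf f$. This multilinear map sends bounded sets to bounded sets of $L^p$. It is defined on Fr\'echet spaces, so it is continuous. Hence $\mu_1$ is smooth.

\subsection{An indecomposable measure}
List the real Fourier modes in $\vX(\TT)$ by increasing frequency. Restrict each to $N$ and apply $d\varpi$. Then replace its $\Sigma$-component by the values of that component along $\gr f_0$. We obtain projectable fields $Z_{(1)},Z_{(2)},\dots$, and each seminorm of $Z_{(m)}$ grows at most polynomially in $m$. Expanding $X_Z$ shows that every projectable $Z$ equals $\sum z_mZ_{(m)}$ near the graphs of the elements of $\cC$. The coefficients $z_m$ decay faster than any power of $m$, with bounds continuous in $Z$.

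Let $\mu$ be a probability measure on $\cC$. For a word $w=Z_{(m_1)}\cdots Z_{(m_r)}$ and an integer $p\ge2$, put
\[
\cE_{w,p}(\mu)=\sup_F\int\Big(p\,wF-(p-1)|F|^{p/(p-1)}\Big)d\mu,
\]
the supremum being over cylinder functions. This is non-negative, convex and weakly lower semicontinuous in $\mu$. By $L^p$ duality, it is finite exactly when there is $\ell_w\in L^p(\mu)$ with $\int wF\,d\mu=\int F\ell_w\,d\mu$ for all $F$. In that case it equals $\int|\ell_w|^pd\mu$. Define
\[
\cE(\mu)=\sum_{w,p}\frac{4^{-r-p}}{(m_1\cdots m_r)^2}\cdot\frac{\cE_{w,p}(\mu)}{1+\cE_{w,p}(\mu_1)}.
\]
Then $\cE(\mu_1)<\infty$. For fixed $r$ and $p$, the numbers $\cE_{w,p}(\mu_1)$ grow at most polynomially in the $m_l$. The same then holds for every $\mu$ with $\cE(\mu)<\infty$. By the expansions above, every such $\mu$ is smooth.

The minimizers of $\cE$ form a non-empty compact convex set. By the Krein--Milman theorem it has an extreme point $\nu_0$, which is smooth. Suppose that \eqref{eq:ibp} holds over a Borel set $A$ with $0<\nu_0(A)<1$. The normalized restrictions $\nu'$ and $\nu''$ of $\nu_0$ to $A$ and to its complement then have the same functions $\ell_w$ as $\nu_0$. Hence
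\[
\cE(\nu_0)=\nu_0(A)\,\cE(\nu')+\big(1-\nu_0(A)\big)\,\cE(\nu'').
\]
So $\nu'$ and $\nu''$ are both minimizers, which contradicts extremality. Thus $\nu_0$ is indecomposable, and Proposition \ref{prop:measure} is proved. \qed

\end{document}
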